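\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\BS}{\mathcal{BS}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Boundary conditions for the eddy viscosity limit\\ of two-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the torus, the two-dimensional Euler equation with small-scale transport noise is known to converge to the deterministic Navier-Stokes equation. We establish this limit in every smooth bounded domain, where the viscous equation needs a boundary condition that the Euler equation does not supply. It is the diffusion-free condition $\Delta u\cdot\tau=0$, whatever the shape of the noise in a wall layer of the size $\eps$ of the eddies. Under a symmetry assumption on this layer, the error in energy norm on $[0,T]$ is $O(\eps\sqrt{\log(T/\eps)})$, which is optimal up to the logarithm. We then add a molecular viscosity $\kappa$. For a wall with Lions' condition, the limit passes from the diffusion-free condition to a Robin condition and then to Lions' condition as $\kappa$ crosses $\eps^2$. For a no-slip wall and fixed $\kappa$, we obtain the no-slip equation with an eddy viscosity of any prescribed size.
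\end{abstract}

\section*{Introduction}

Models of turbulent flows resolve only the large scales, and replace the small eddies by an eddy viscosity. In two dimensions it is natural to assume, with Taylor \cite{Taylor}, that the quantity carried by the eddies is vorticity. A tractable version of this picture is the Euler equation with transport noise \cite{BFM,Holm},
\begin{equation}\label{SE}
d\omega^\eps+u^\eps\cdot\na\omega^\eps\,dt+\sum_k\sigma_k\cdot\na\omega^\eps\circ dW^k=0,\qquad \curl u^\eps=\omega^\eps,\quad \div u^\eps=0 .
\end{equation}
The $W^k$ are independent Brownian motions, and the $\sigma_k$ are divergence-free fields with a small length scale $\eps$. Building on the linear result of Galeati \cite{Gal}, Flandoli, Galeati and Luo \cite{FGL1} proved that on the torus $\omega^\eps$ converges, as $\eps\to0$, to the solution of the Navier-Stokes equation
\begin{equation}\label{NS}
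\pa_t\omega+u\cdot\na\omega=\nu\Delta\omega,\qquad \curl u=\omega,\quad \div u=0,
\end{equation}
where $\nu$ is set by the variance of the noise. Rates, fluctuations and rough noises were studied afterwards \cite{FGL3,GL,LT}, still without boundaries.

Walls raise a new question. In a domain $\Omega$, equation \eqref{SE} comes with the single condition $u^\eps\cdot n=0$, whereas \eqref{NS} needs a second one. If the limit exists, the eddies must create it. The usual candidates are the no-slip condition, Navier's friction law, and Lions' condition $\omega|_{\pa\Omega}=0$. The argument used on the torus does not decide among them. Indeed, the noise is tangent to the wall, so the diffusion it generates degenerates there, and no derivative of $\omega^\eps$ is bounded.

To our knowledge, the limit of \eqref{SE} has not been identified in any domain with boundary. The closest results keep a molecular diffusion, and with it a boundary condition given in advance. They concern a passive scalar with Dirichlet condition \cite{FGL2}, and the three-dimensional Navier-Stokes equation in a flat channel with Navier's condition \cite{Zhao}. We refer to \cite{FL} for the general programme, and to \cite{Goo,GC} for the analysis of a fixed or vanishing noise in bounded domains.

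We show that the answer is none of the usual candidates, but
\begin{equation}\label{DF}
u\cdot n|_{\pa\Omega}=0,\qquad \Delta u\cdot\tau|_{\pa\Omega}=0,
\end{equation}
where $n$ is the outer normal and $\tau=n^\perp$. This `diffusion-free' condition was proposed by Lin and Kerswell \cite{LK} as a numerical device. Oceanographers use it on heuristic grounds under the name super-slip \cite{Ped}. Its mathematical theory is due to Dormy and G\'erard-Varet \cite{DGV}, and our work rests on their main idea. Since $\Delta u\cdot\tau=\pa_n\omega$, condition \eqref{DF} is a Neumann condition on the vorticity. As a result it preserves circulations, dissipates all convex functionals of $\omega$, and generates a very weak boundary layer.

The first two properties are exactly what a weak limit of \eqref{SE} must inherit. We use the third in dual form: if $\chi$ cuts off a wall layer of width $\eps$, then $\div(\chi\na\varphi)$ has $L^1$ norm of order one in general, but of order $\eps$ when $\pa_n\varphi=0$. This allows us to pass to the limit with only an $L^\infty$ bound on $\omega^\eps$. The remaining difficulty is a drift of size $1/\eps$ along the wall, which we remove by a corrector.

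The results are stated in Section \ref{secres}. Sections \ref{secstab} and \ref{secideal} deal with the ideal fluid, and Section \ref{secvisc} with viscous fluids.

\section{Statement of the results}\label{secres}

Let $\Omega\subset\R^2$ be a smooth bounded connected open set, possibly with holes. We write $\|\cdot\|$ and $\ps{\cdot}{\cdot}$ for the norm and scalar product of $L^2(\Omega)$, and $x^\perp=(-x_2,x_1)$. Let $d=\mathrm{dist}(\cdot,\pa\Omega)$. We fix a collar $\overline\Omega\cap\{d\le d_0\}$ in which $d$ is smooth, and set there $\tau=-\na^\perp d$ and $\pa_d=\na d\cdot\na$. Throughout, $\eps$ is small and constants do not depend on it.

\subsection{The noise}

The fields $\sigma_k=\sigma_k^\eps\in C^1(\overline\Omega)$ are divergence-free and tangent to $\pa\Omega$. Let
$$a=\frac12\sum_k\sigma_k\otimes\sigma_k,\qquad b=a-\nu I,\qquad w=(1+d/\eps)^{-3}.$$
For fixed $\nu,\Lambda>0$, we consider the following assumptions.
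\begin{itemize}
\item[(H1)] $\sum_k\ps{\sigma_k}{F}^2\le\Lambda\eps^2\|F\|^2$ for all $F\in L^2(\Omega)^2$.
\item[(H2)] $a$ extends to a $C^2$ field of nonnegative symmetric matrices on $\R^2$, with
$$|\na^jb|\le\Lambda(\eps^{-j}w+\eps),\qquad j=0,1,2.$$
\item[(H3)] $|\tau\cdot\div a|\le\Lambda(w+\eps)$ in the collar.
\end{itemize}
Assumption (H1) says that the correlation length is at most of order $\eps$. Assumption (H2) says that the variance is constant and isotropic away from the wall. In the layer $d\lesssim\eps$ it only asks that $a$ be bounded and vary on scale $\eps$. The noise may vanish there, have rank one, or change along the wall with no periodicity. The symmetry assumption (H3) is not needed in Theorem \ref{thm1}.

\paragraph{Vortex noise.} Here is an example, close to the one in \cite{FGL2}. Let $\rho\in C_c^\infty(\R^2)$ be radial with $\|\na\rho\|_{L^2}^2=4\nu$, and let $(f_k)$ be an orthonormal basis of $L^2(\R^2)$. Let $h_\eps\in C^\infty(\R^2)$ vanish on $\pa\Omega$, be equal to $1$ for $d\ge R\eps$, and satisfy $|\na^jh_\eps|\le C\eps^{-j}$ for $j\le3$. Set
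\begin{equation}\label{vortex}
\sigma_k=\na^\perp(h_\eps\psi_k),\qquad \psi_k=\rho(\cdot/\eps)*f_k .
\end{equation}
By Parseval's identity, $\sum\psi_k^2=\eps^2\|\rho\|_{L^2}^2$, $\sum\psi_k\na\psi_k=0$ and $\sum\na\psi_k\otimes\na\psi_k=2\nu I$. Using also Young's convolution inequality, we get
\begin{equation}\label{vortexa}
a=\nu h_\eps^2I+\tfrac12\eps^2\|\rho\|_{L^2}^2\,\na^\perp h_\eps\otimes\na^\perp h_\eps,\qquad
\sum_k\ps{\sigma_k}{F}^2\le C\eps^2\int_\Omega aF\cdot F .
\end{equation}
Hence (H1) and (H2) hold.

We say that this noise has \emph{profile} $h$ if $h_\eps=h(d/\eps)$ in $\Omega$ and $h_\eps=h(-d/\eps)$ outside, where $h\in C^\infty(\R)$, $|h|\le1$, $h(0)=0$, and $h=1$ off $[-R,R]$. In that case $\tau\cdot\div a=0$, so (H3) holds too.

\subsection{The ideal fluid}

By Kelvin's theorem for transport noise \cite{Holm}, the circulations around the holes are constant. We fix them, and denote by $\BS f$ the divergence-free tangent field with these circulations and with curl $f$.

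Let $\omega_0\in L^\infty(\Omega)$. A \emph{solution} of \eqref{SE} is an adapted, weakly continuous process $\omega^\eps$ starting from $\omega_0$, on some filtered space carrying the $W^k$, such that $\|\omega^\eps(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$ and, with $u^\eps=\BS\omega^\eps$,
\begin{equation}\label{weak}
d\ps{\omega^\eps}{\varphi}=\ps{\omega^\eps}{u^\eps\cdot\na\varphi+\div(a\na\varphi)}\,dt+dm^\varphi,\qquad
m^\varphi_t=\sum_k\int_0^t\ps{\omega^\eps}{\sigma_k\cdot\na\varphi}\,dW^k,
\end{equation}
for all $\varphi\in H^2(\Omega)$. This is the It\^o form of \eqref{SE}. No condition is put on $\varphi$ at the wall, because all the fields are tangent. Solutions exist (Paragraph \ref{exist}), and our results apply to any of them.

Let $\omega$ and $u=\BS\omega$ solve \eqref{NS}-\eqref{DF} with the same data.

\begin{thm}\label{thm1}
Assume (H1)-(H2). Let $T_\eps\ge1$ satisfy $\eps^2\log T_\eps\to0$. Then, as $\eps\to0$,
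$$\sup_{0\le t\le T_\eps}\|u^\eps(t)-u(t)\|\to0\quad\text{in probability.}$$
\end{thm}

\begin{thm}\label{thm2}
Assume (H1)-(H3). There is $C>0$ such that for all $T\ge1$ and $r\ge0$,
$$\mathbf P\Big(\sup_{0\le t\le T}\|u^\eps(t)-u(t)\|>C\eps\sqrt{\log(T/\eps)+r}\Big)\le e^{-r}.$$
If $\omega_0$ is not constant, there are noises satisfying (H1)-(H3) for which $\E\sup_{t\le1}\|u^\eps-u\|^2\ge c\eps^2$ with $c>0$.
\end{thm}

\begin{rem}
On the torus, \cite{FGL3} gives any rate below $\eps^s$ for the vorticity in $H^{-s}$, $s<1$, on bounded time intervals. Our treatment of the martingale term starts from the mild formulation used there.
\end{rem}

\begin{rem}\label{remL2}
The results of \cite{FGL1,FGL3} only require $\omega_0\in L^2$. Under (H1)-(H3), Theorem \ref{thm1} extends to such data on bounded time intervals, for all solutions of \eqref{weak} with $\|\omega^\eps(t)\|\le\|\omega_0\|$. See Paragraph \ref{extL2}.
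\end{rem}

\subsection{Viscous fluids}

\paragraph{Lions' condition.} Condition \eqref{DF} can appear even when another one is imposed. Add $\kappa\Delta\omega^\eps dt$ to the right-hand side of \eqref{SE}, with $\omega^\eps|_{\pa\Omega}=0$. Solutions are defined as before, with $a+\kappa I$ in place of $a$ in \eqref{weak}, and with $\varphi\in H^2\cap H_0^1$.

\begin{thm}\label{thm3}
Let $\Omega$ be simply connected and $\omega_0\in L^\infty$. Consider a vortex noise whose profile satisfies $h'(0)>0$ and $h>0$ on $(0,\infty)$. Assume that $0<\kappa=\kappa_\eps\to0$ and
$$\frac{2h'(0)}{\pi}\,\frac{\sqrt{\nu\kappa}}{\eps}\to\beta\in[0,\infty].$$
Then for all $T$, $u^\eps$ converges in probability in $C([0,T];L^2)$ to the solution of \eqref{NS} with
$$u\cdot n|_{\pa\Omega}=0,\qquad(\nu\pa_n\omega+\beta\omega)|_{\pa\Omega}=0 .$$
For $\beta=\infty$ the last condition means $\omega|_{\pa\Omega}=0$. For $\kappa\ll\eps^2$ the limit satisfies \eqref{DF}.
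\end{thm}

\paragraph{No-slip condition.} In terms of velocity, the noise in \eqref{SE} is $\sum_k\omega^\eps\sigma_k^\perp\circ dW^k$, up to a gradient. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth divergence-free fields with compact support in $\Omega$. A no-slip solution is an adapted process with paths in $C([0,T];H)\cap L^2(0,T;V)$ such that, for all $z\in V$,
\begin{equation}\label{noslip}
d\ps{u^\eps}{z}=\big(\ps{u^\eps\cdot\na z}{u^\eps}+\ps{\omega^\eps}{\div(az^\perp)-\kappa\curl z}\big)dt-\sum_k\ps{\omega^\eps\sigma_k^\perp}{z}\,dW^k .
\end{equation}

\begin{thm}\label{thm4}
Fix any $\kappa,\nu>0$ and $\rho$ as above. There is $\theta>0$ with the following property. For a vortex noise whose profile satisfies
\begin{equation}\label{slow}
(1+y)|h'(y)|\le\theta\quad\text{for }y\ge0,
\end{equation}
and for all $u_0\in H$ and $T>0$, the solution of \eqref{noslip} converges in probability in $L^2((0,T)\times\Omega)$ to the Leray solution with no-slip condition, viscosity $\kappa+\nu$ and datum $u_0$.
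\end{thm}

\begin{rem}
Profiles satisfying \eqref{slow} exist for every $\theta$, since $(1+y)^{-1}$ is not integrable. The difficulty in Theorem \ref{thm4} is to find a bound uniform in $\eps$ when $\nu/\kappa$ is large, as the noise does not conserve energy and the wall creates enstrophy.
\end{rem}

\section{Stability of the diffusion-free flow}\label{secstab}

\subsection{The limit system}

Let $(e_j,\lambda_j)_{j\ge0}$ be the orthonormal eigenfunctions and the eigenvalues of the Neumann Laplacian, with $0=\lambda_0<\lambda_1\le\dots$. By Weyl's law, $\lambda_j\ge cj$. We use the norm dual to $H^1(\Omega)$,
$$\|f\|_{-1}^2=\sum_j(1+\lambda_j)^{-1}\ps{f}{e_j}^2 .$$
The difference $\BS f_1-\BS f_2$ has zero circulation around the holes. It equals $\na^\perp\psi$, where $\psi$ vanishes on the outer boundary and $\|\na\psi\|^2=-\ps{f_1-f_2}{\psi}$. This identity and elliptic regularity give
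\begin{equation}\label{BS}
\|\BS f_1-\BS f_2\|\le C\|f_1-f_2\|_{-1},\qquad \|\BS f\|_{W^{1,4}}\le C(1+\|f\|_{L^4}).
\end{equation}

Let $S_t=e^{\nu t\Delta}$ be the Neumann heat semigroup. We define $S_t\div F$ by $\ps{S_t\div F}{f}=-\ps{F}{\na S_tf}$. By the spectral theorem and elliptic regularity,
\begin{equation}\label{heat}
\|\na S_tf\|\le Ct^{-1/2}e^{-ct}\|f\|,\qquad \|\na S_tf\|_{H^i}\le Ct^{-i/2}e^{-ct}\|f\|_{H^1},\quad i=1,2 .
\end{equation}

For $\omega_0\in L^2$, system \eqref{NS}-\eqref{DF} has a unique global solution with $\omega\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$, and its circulations are constant \cite[Theorem 1.1 and Paragraph 2.7]{DGV}. As observed there, the Neumann condition implies that $\int_\Omega f(\omega)$ is nonincreasing for convex $f$, that the mean $\bar\omega$ is conserved, and that $\|\omega-\bar\omega\|$ decays exponentially. For bounded data, it follows that
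\begin{equation}\label{decay}
\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty},\qquad\|\omega(t)-\bar\omega\|_{L^4}\le Ce^{-ct}.
\end{equation}

\subsection{Existence for the stochastic equation}\label{exist}

Existence is not used in the proofs, and we only recall the standard construction. For $\delta>0$, solve
$$d\omega+u_\delta\cdot\na\omega\,dt+\sum_k\sigma_k\cdot\na\omega\,dW^k=\div((a+\delta I)\na\omega)\,dt,\qquad u_\delta(t)=\BS\omega((t-\delta)_+),$$
variationally in $H^1(\Omega)$. This is a succession of linear coercive problems. For convex $f$, It\^o's formula gives $d\int f(\omega)=-\delta\int f''(\omega)|\na\omega|^2dt$. So all $L^p$ norms are nonincreasing, and $\delta\na\omega\to0$ in $L^2L^2$. The laws are tight in $C([0,T];(H^1)')$. Since $an=0$ on $\pa\Omega$, their limit points solve \eqref{weak}. For Lions' condition, one works in $H_0^1$ with $a+\kappa I$.

\subsection{Stability estimate}

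The error made by $\omega^\eps$ in the mild form of \eqref{NS}-\eqref{DF} is the \emph{defect}
$$Y(t)=\omega^\eps(t)-S_t\omega_0+\int_0^tS_{t-s}\div(u^\eps\omega^\eps)(s)\,ds .$$
It has zero mean, and $\|Y(t)\|\le C$ for all $t$ by \eqref{BS}-\eqref{heat}. Thus for every $J$,
\begin{equation}\label{modes}
\|Y(t)\|_{-1}^2\le\sum_{j=1}^J\frac{\ps{Y(t)}{e_j}^2}{1+\lambda_j}+\frac{C}{\lambda_{J+1}} .
\end{equation}

\begin{prop}\label{stab}
There is a deterministic constant $C$ such that, for all $T>0$,
$$\sup_{t\le T}\|u^\eps(t)-u(t)\|\le C\sup_{t\le T}\|Y(t)\|_{-1}.$$
\end{prop}

\begin{proof}
We argue for a fixed sample. Let $\zeta=\omega^\eps-\omega$, $v=u^\eps-u$ and $\xi=\zeta-Y$. Since $v$ is divergence-free and tangent, $S_t\div(\bar\omega v)=0$. Hence
$$\xi(t)=-\int_0^tS_{t-s}\div(u^\eps\xi+F)\,ds,\qquad F=u^\eps Y+(\omega-\bar\omega)v .$$
As $u^\eps\xi+F\in L^\infty L^2$, $\xi$ is a variational solution of the corresponding Neumann problem. Given $t$ and $f\in H^1$, let $\phi$ solve the backward problem
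$$\pa_s\phi+u^\eps\cdot\na\phi+\nu\Delta\phi=0,\qquad\pa_n\phi|_{\pa\Omega}=0,\qquad\phi(t)=f .$$
Then $\ps{\xi(t)}{f}=\int_0^t\ps{F}{\na\phi}\,ds$.

By \eqref{BS}, multiplication by $u^\eps$ is uniformly bounded on $L^2$ and on $H^1$. We iterate Duhamel's formula
$$\phi(s)=S_{t-s}f+\int_s^tS_{r-s}(u^\eps\cdot\na\phi)(r)\,dr$$
and use \eqref{heat}. For $t-s\le2$ and $i=0,1$, this gives $\|\na\phi(s)\|_{H^i}\le C(t-s)^{-1/2}\|f\|_{H^i}$. For $t-s\ge2$, we may assume that $f$ has zero mean. The energy estimate then gives $\|\phi(s+2)\|\le e^{-\nu\lambda_1(t-s-2)}\|f\|$, and we apply the two previous bounds on $[s+1,s+2]$ and $[s,s+1]$. In all cases,
$$\|\na\phi(s)\|_{H^1}\le C(t-s)^{-1/2}e^{-c(t-s)}\|f\|_{H^1}.$$

By \eqref{BS}, \eqref{decay} and $H^1\subset L^4$, we also have $\|F(s)\|_{-1}\le C\|Y(s)\|_{-1}+Ce^{-cs}\|\zeta(s)\|_{-1}$. Therefore, for $t\le T$,
$$\|\zeta(t)\|_{-1}\le C\sup_{s\le T}\|Y(s)\|_{-1}+Ce^{-ct}\int_0^t(t-s)^{-1/2}\|\zeta(s)\|_{-1}\,ds .$$
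There is $t_0$, independent of $T$, such that for $t\ge t_0$ the last term is at most $\frac12\sup_{s\le T}\|\zeta(s)\|_{-1}$. On $[0,t_0]$ we use the singular Gronwall lemma. This bounds $\sup_{t\le T}\|\zeta\|_{-1}$, and \eqref{BS} concludes the proof.
\end{proof}

\section{The limit of the ideal fluid}\label{secideal}

For $\varphi\in H^2$ and $j\ge1$, equation \eqref{weak} gives
\begin{equation}\label{duh}
\begin{aligned}
&\ps{\omega^\eps(t)}{\varphi}-e^{-\nu\lambda_jt}\ps{\omega_0}{\varphi}-\int_0^te^{-\nu\lambda_j(t-s)}\ps{\omega^\eps}{u^\eps\cdot\na\varphi}\,ds\\
&\qquad=\int_0^te^{-\nu\lambda_j(t-s)}\ps{\omega^\eps}{\div(a\na\varphi)+\nu\lambda_j\varphi}\,ds+Z_j^\varphi(t),
\end{aligned}
\end{equation}
where $Z^\varphi_j(t)=\int_0^te^{-\nu\lambda_j(t-s)}dm_s^\varphi$. For $\varphi=e_j$, the left-hand side is $\ps{Y(t)}{e_j}$.

Assumption (H1), applied to $F=\omega^\eps\na\varphi$, bounds the bracket of $m^\varphi$. An integration by parts bounds $Z_j^\varphi$ between two times $s\le t$. We obtain
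\begin{equation}\label{mart}
\frac{d[m^\varphi]}{dt}\le C\eps^2\|\na\varphi\|^2,\qquad |Z_j^\varphi(t)|\le|Z_j^\varphi(s)|+2\sup_{s\le r\le t}|m^\varphi_r-m^\varphi_s| .
\end{equation}
Recall also that a continuous martingale $m$ starting from $0$, with bracket at most $A$, satisfies
\begin{equation}\label{expo}
\E e^{m_t}\le e^{A/2},\qquad \mathbf P(\sup|m|\ge x)\le2e^{-x^2/(2A)} .
\end{equation}

\subsection{General wall layer}

Under (H2) alone, $\div(a\na e_j)$ contains the term $(\tau\cdot\div a)\,\tau\cdot\na e_j$, whose $L^1$ norm may be of order one. We remove it by perturbing the test function, in the spirit of \cite{Evans}. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{corr}
Assume (H2). Let $\varphi\in C^\infty(\overline\Omega)$ with $\pa_n\varphi|_{\pa\Omega}=0$. There is $g=g_\eps\in H^2(\Omega)$ such that
$$\|g\|_{H^1}\le C_\varphi\eps^{1/4},\qquad\|\div(a\na(\varphi+g))-\nu\Delta\varphi\|_{L^1}\le C_\varphi|\log\eps|^{-1/2}.$$
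\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $j\ge1$, let $g$ be the corrector of $e_j$, and take $\varphi=e_j+g$ in \eqref{duh}. Since $\omega^\eps$ and $u^\eps$ are bounded,
$$|\ps{Y(t)}{e_j}|\le C_j|\log\eps|^{-1/2}+|Z_j^\varphi(t)|\qquad\text{for all }t\ge0 .$$
For an integer $l$, $Z_j^\varphi(l)$ is the final value of a martingale with bracket at most $C_j\eps^2$. By \eqref{mart}, \eqref{expo} and a union bound over the intervals $[l,l+1]$, we get for each $x>0$
$$\mathbf P\Big(\sup_{t\le T_\eps}|Z_j^\varphi(t)|\ge x\Big)\le8T_\eps e^{-c_jx^2/\eps^2}\to0 .$$
In \eqref{modes}, we let $\eps\to0$ and then $J\to\infty$. Proposition \ref{stab} concludes.
\end{proof}

\subsection{Rate of convergence}

Under (H3), no corrector is needed.

\begin{lemma}\label{layer}
Assume (H2)-(H3). If $\varphi\in H^3(\Omega)$ and $\pa_n\varphi|_{\pa\Omega}=0$, then
$$\|\div(b\na\varphi)\|_{L^1}\le C\eps N,\qquad N=\|\na\varphi\|_{H^1}^{1/2}\|\na\varphi\|_{H^2}^{1/2}.$$
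\end{lemma}

\begin{proof}
Outside the collar, $|b|+|\na b|\le C\eps$. Inside, we split $\div a$ along $\tau$ and $\na d$ to get
\begin{equation}\label{point}
|\div(b\na\varphi)|\le C(w+\eps)(|\na\varphi|+|\na^2\varphi|)+C\eps^{-1}w\,|\pa_d\varphi| .
\end{equation}
By the trace inequality, $\na\varphi$ and $\na^2\varphi$ have $L^1$ norm at most $CN$ on each curve $\{d=r\}$, $r\le d_0$. As $\pa_d\varphi$ vanishes for $r=0$, its $L^1$ norm on this curve is at most $CrN$. It remains to note that $\int_0^{d_0}\big((1+r/\eps)^{-2}+\eps\big)dr\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $J\le C\eps^{-2}$ be the last index with $\lambda_J\le\eps^{-2}$. The last term in \eqref{modes} is then $O(\eps^2)$. By \eqref{duh}, $\ps{Y}{e_j}=B_j+Z_j$, where $Z_j=Z_j^{e_j}$ and
$$B_j(t)=\int_0^te^{-\nu\lambda_j(t-s)}\ps{\omega^\eps}{\div(b\na e_j)}\,ds .$$

\emph{Step 1. The wall term.} For $f=\sum_{j=1}^J\alpha_je_j$, Lemma \ref{layer} and \eqref{heat} give
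$$\Big|\sum_j\alpha_jB_j(t)\Big|=\Big|\int_0^t\ps{\omega^\eps}{\div(b\na S_{t-s}f)}\,ds\Big|\le C\eps\|f\|_{H^1}\int_0^\infty s^{-3/4}e^{-cs}ds .$$
By duality, $\sum_{j=1}^JB_j^2/(1+\lambda_j)\le C\eps^2$. Hence
\begin{equation}\label{YX}
\|Y(t)\|_{-1}\le C\eps+C|X(t)|,\qquad X=(\lambda_j^{-1/2}Z_j)_{1\le j\le J}\in\R^J .
\end{equation}

\emph{Step 2. The martingale term at a fixed time.} For $y\in\R^J$, let $f=\sum y_j\lambda_j^{-1/2}e_j$. Then
$$y\cdot X(t)=\sum_k\int_0^t\ps{\omega^\eps}{\sigma_k\cdot\na S_{t-s}f}\,dW_s^k .$$
By (H1), the bracket is at most $C\eps^2\int_0^\infty\|\na S_sf\|^2ds\le C\eps^2\|f\|^2$. So \eqref{expo} gives
$$\E e^{y\cdot X(t)}\le\exp\Big(C_0\eps^2\sum_jy_j^2/\lambda_j\Big).$$
We average this inequality over a centred Gaussian vector $y$ with covariance $\lambda_1(4C_0\eps^2)^{-1}I$. By Weyl's law,
$$\E\exp\Big(\frac{\lambda_1|X(t)|^2}{8C_0\eps^2}\Big)\le\prod_{j=1}^J\Big(1-\frac{\lambda_1}{2\lambda_j}\Big)^{-1/2}\le\exp\Big(\sum_{j=1}^J\frac{\lambda_1}{\lambda_j}\Big)\le\eps^{-C}.$$

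\emph{Step 3. The supremum in time.} Let $t_l=l\eps^2$ and $x\ge1$. By Step 2, \eqref{mart} and \eqref{expo}, outside an event of probability at most $T\eps^{-C}e^{-x}$ we have, for all $t_l\le T$ and $1\le j\le J$,
$$|X(t_l)|\le C\eps\sqrt x,\qquad \lambda_j^{-1/2}\sup_{t_l\le s\le t_{l+1}}|m_s^{e_j}-m_{t_l}^{e_j}|\le C\eps^2\sqrt x .$$
Since $J\le C\eps^{-2}$, the second inequality in \eqref{mart} then yields $\sup_{t\le T}|X(t)|\le C\eps\sqrt x$. We take $x=C\log(T/\eps)+r$. The upper bound follows from \eqref{YX} and Proposition \ref{stab}.

\emph{Step 4. The lower bound.} If $\omega_0$ is not constant, there are $\varphi\in C_c^\infty(\Omega)$ and a divergence-free $\sigma_*\in C_c^\infty(\Omega)^2$ with $\ps{\omega_0}{\sigma_*\cdot\na\varphi}\ne0$. Add the field $\eps\sigma_*$ to a vortex noise with a profile. Then (H1)-(H3) still hold, and $\div(b\na\varphi)=O(\eps^2)$. Subtracting the equations for $\omega^\eps$ and $\omega$, we find, with $\zeta$ and $v$ as before,
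$$m_1^\varphi=\ps{\zeta(1)}{\varphi}-\int_0^1\big(\ps{\zeta}{u^\eps\cdot\na\varphi+\nu\Delta\varphi}+\ps{\omega}{v\cdot\na\varphi}\big)dt+O(\eps^2).$$
For $f\in H^1_0$ we have $\ps{\zeta}{f}=-\ps{v}{\na^\perp f}$. Thus $|m_1^\varphi|\le C\sup_{t\le1}\|v\|+C\eps^2$. On the other hand,
$$\E|m_1^\varphi|^2\ge\eps^2\int_0^1\E\ps{\omega^\eps}{\sigma_*\cdot\na\varphi}^2dt .$$
By Theorem \ref{thm1}, the integral tends to $\int_0^1\ps{\omega}{\sigma_*\cdot\na\varphi}^2dt>0$.
\end{proof}

\subsection{Extension to square integrable vorticity}\label{extL2}

The following criterion will also serve in Section \ref{secvisc}.

\begin{lemma}\label{compact}
Let $\beta\in[0,\infty]$. Let $\omega^\eps$ be weakly continuous processes with $\|\omega^\eps(t)\|\le C$, and $u^\eps=\BS\omega^\eps$. Assume that for each eigenfunction $e$ of the Laplacian with $(\nu\pa_ne+\beta e)|_{\pa\Omega}=0$, the residual
$$r_e(t)=\ps{\omega^\eps(t)-\omega_0}{e}-\int_0^t\ps{\omega^\eps}{u^\eps\cdot\na e+\nu\Delta e}\,ds$$
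tends to $0$ in probability, uniformly on $[0,T]$. Then $u^\eps$ converges in probability in $C([0,T];L^2)$ to $\BS\omega$, where $\omega$ solves \eqref{NS} with datum $\omega_0$ and $(\nu\pa_n\omega+\beta\omega)|_{\pa\Omega}=0$.
\end{lemma}

\begin{proof}
Given a sequence $\eps\to0$, we put the processes on a product space. We extract a subsequence along which the residuals of an eigenbasis converge almost surely. Fix a sample. The functions $\ps{\omega^\eps}{e}-r_e$ are uniformly Lipschitz in time, so a further subsequence of $\omega^\eps$ converges weakly in $L^2$, uniformly in $t$. By \eqref{BS}, the velocities converge in $C([0,T];L^2)$.

The limit has zero residuals. It is therefore a mild solution in $L^\infty(0,T;L^2)$, for the heat semigroup $S_t^\beta$ associated with the boundary condition. Such a solution is unique by the singular Gronwall lemma, because
$$\|S_t^\beta\div F\|\le C_Tt^{-3/4}\|F\|_{L^{4/3}},\qquad\|\BS f_1-\BS f_2\|_{L^4}\le C\|f_1-f_2\| .$$
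So the limit does not depend on the extractions.
\end{proof}

In the setting of Remark \ref{remL2}, inequality \eqref{point} and $|\pa_de_j|\le C_jd$ give $\|\div(b\na e_j)\|\le C_j\eps^{1/2}$. By (H1), $[m^{e_j}]_T\le C_jT\eps^2\|\omega_0\|^2$. Hence the lemma applies with $\beta=0$, which proves the remark.

\section{The limit of viscous fluids}\label{secvisc}

\subsection{Lions' condition}

We prove Theorem \ref{thm3}. Let $L=\div((a+\kappa I)\na\,\cdot\,)$ and $\alpha(r)=\kappa+\nu h(r/\eps)^2$. By \eqref{vortexa}, in the collar,
\begin{equation}\label{Lcoord}
Lf=\pa_d(\alpha(d)\pa_df)+\alpha(d)(\Delta d)\pa_df+\tilde\alpha(d)(\tau\cdot\na)^2f,
\end{equation}
where $\tilde\alpha$ is uniformly bounded. Outside the layer $\{d\le R\eps\}$, $L=(\kappa+\nu)\Delta$. Define
$$q(r)=\int_r^\infty\Big(\frac1{\alpha(y)}-\frac1{\kappa+\nu}\Big)dy .$$
This function is nonnegative and nonincreasing, and it vanishes for $r\ge R\eps$. Moreover $\alpha q'=\alpha/(\kappa+\nu)-1\in[-1,0]$. The only zero of $h$ on $[0,\infty)$ is the simple zero at the origin. Hence, as $\kappa\to0$,
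$$q(0)=\eps\int_0^R\frac{dy}{\kappa+\nu h(y)^2}+O(\eps)\sim\frac{\pi\eps}{2h'(0)\sqrt{\nu\kappa}},\qquad\text{so that}\quad \frac1{q(0)}\to\beta .$$

Let $e$ be an eigenfunction as in Lemma \ref{compact}. Extend the traces of $e$ and $\nu\pa_de$ as constants along the normals, and multiply by a fixed cut-off of the collar equal to $1$ near the wall. Call the results $E$ and $G$. If $\beta<\infty$, then $G=\beta E$. We set
$$\begin{cases}
G_\eps=E/q(0),\quad\varphi=e-q(d)G_\eps&\text{if }\beta<\infty,\\
G_\eps=G,\quad\varphi=e-q(d)G_\eps+q(0)G&\text{if }\beta=\infty .
\end{cases}$$
In both cases $\varphi$ vanishes on $\pa\Omega$, $G_\eps\to G$ in $C^2$, and $q(0)G_\eps$ is bounded in $C^2$. When $\beta=\infty$, the term $q(0)G$ tends to $0$ in $C^2$, and $q(0)LG\to0$ in $L^1$ because $\na a$ is bounded in $L^1$. We may therefore ignore it.

Clearly $\varphi\to e$ in $L^1$. In the layer, \eqref{Lcoord} gives
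$$L\big(e-q(d)G_\eps\big)=\alpha'(d)\Big(\pa_de-\frac{G_\eps}{\kappa+\nu}\Big)+O(1).$$
The factor in parentheses tends to $0$ uniformly in the layer, and $\alpha'(d)$ is bounded in $L^1$. So $L\varphi\to\nu\Delta e$ in $L^1(\Omega)$.

Next, $u^\eps$ is tangent and bounded in $C^{1/2}$, so $|u^\eps\cdot\na d|\le C\eps^{1/2}$ in the layer. Since $\int|q'|=q(0)$, we get $\|u^\eps\cdot\na(q(d)G_\eps)\|_{L^1}\le C\eps^{1/2}$.

Finally, $\alpha q'^2\le|q'|$ implies
$$\int_\Omega a\na\varphi\cdot\na\varphi\le C+Cq(0)\|G_\eps\|_{L^\infty}^2\le C .$$
By \eqref{vortexa}, $[m^\varphi]_T\le CT\eps^2$. Testing the equation against $\varphi$, we conclude that $r_e\to0$ in probability, uniformly on $[0,T]$. Theorem \ref{thm3} follows from Lemma \ref{compact}.

\subsection{No-slip condition}

Let $\mathbb P$ be the orthogonal projector onto $H$. The next lemma shows that the energy injected by the noise is almost entirely removed by the It\^o correction. In the whole plane, a cancellation of this kind was exploited by Coghi and Maurelli \cite{CM}.

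\begin{lemma}\label{coer}
There is $C_1=C_1(\Omega,\rho)$ such that, if \eqref{slow} holds with $\theta\le1$, then for all $u\in V$ with $\omega=\curl u$,
$$\sum_k\|\mathbb P(\omega\sigma_k^\perp)\|^2+2\ps{\omega}{\div(au^\perp)}\le C_1\theta\|\omega\|^2 .$$
\end{lemma}

\begin{proof}
Let $f\in L^2(\Omega)$, extended by zero. Fields of $H$ remain divergence-free when extended by zero. Hence $\|\mathbb P(f\na\psi_k)\|\le\|\mathbb P_{\R^2}(f\na\psi_k)\|_{L^2(\R^2)}$, where $\mathbb P_{\R^2}$ is the Leray projector of the plane.

The sum over $k$ of the squares of these last norms is a squared Hilbert-Schmidt norm. In Fourier variables, it equals
$$(2\pi)^{-4}\iint|\hat f(\xi)|^2\,|\widehat{\rho(\cdot/\eps)}(\ell)|^2\,\frac{(\ell\cdot\xi^\perp)^2}{|\xi+\ell|^2}\,d\xi\,d\ell .$$
We use the identity $\int_0^\pi\sin^2\vartheta\,(1+2r\cos\vartheta+r^2)^{-1}d\vartheta=\pi/2$, valid for $0\le r\le1$. It shows that the mean of the fraction over the directions of $\ell$ is $\frac12\min(|\xi|,|\ell|)^2\le\frac12|\ell|^2$. As $\rho$ is radial,
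$$\sum_k\|\mathbb P(f\na\psi_k)\|^2\le\tfrac12\|\na\rho\|_{L^2}^2\|f\|^2=2\nu\|f\|^2 .$$
Now $\sigma_k^\perp=-h_\eps\na\psi_k-\psi_k\na h_\eps$ and $\eps|\na h_\eps|\le\theta$. Taking $f=h_\eps\omega$, we find
$$\sum_k\|\mathbb P(\omega\sigma_k^\perp)\|^2\le\big(\sqrt{2\nu}\,\|h_\eps\omega\|+C\theta\|\omega\|\big)^2\le2\nu\|h_\eps\omega\|^2+C\theta\|\omega\|^2 .$$

On the other hand, \eqref{vortexa}, $\div\tau=0$ and $\tau\cdot\na d=0$ give
$$\div(au^\perp)=-\nu h_\eps^2\omega+2\nu h_\eps\na h_\eps\cdot u^\perp+\tfrac12\|\rho\|_{L^2}^2h'(d/\eps)^2\,\tau\cdot\na(\tau\cdot u^\perp).$$
By \eqref{slow}, $|\na h_\eps|\le\theta/d$ and $|h'(d/\eps)|\le\theta$. By Hardy's inequality, $\|u/d\|\le C\|\na u\|=C\|\omega\|$. Thus
$$2\ps{\omega}{\div(au^\perp)}\le-2\nu\|h_\eps\omega\|^2+C\theta\|\omega\|^2 ,$$
and we add the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $\theta=\min(1,\kappa/C_1)$. By Lemma \ref{coer}, equation \eqref{noslip} is coercive, so its well-posedness falls within the variational theory \cite{AV}. By It\^o's formula and the same lemma,
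$$\mathcal E^\eps(t)=\|u^\eps(t)\|^2+\kappa\int_0^t\|\na u^\eps\|^2ds$$
is a nonnegative local supermartingale. Hence $\E\mathcal E^\eps(T)\le\|u_0\|^2$, and $\mathbf P(\sup_t\mathcal E^\eps>K)\le\|u_0\|^2/K$ for all $K>0$.

Let $(z_j)$ be a dense sequence in $V$ made of smooth fields with compact support. For small $\eps$, $a=\nu I$ near the support of $z_j$, so $\div(az_j^\perp)=-\nu\curl z_j$. Tested against $z_j$, the field $u^\eps$ therefore solves the Navier-Stokes equation with viscosity $\kappa+\nu$, up to a martingale $r_j$. By (H1),
$$\E\sup_{t\le T}|r_j|^2\le C_j\eps^2\,\E\int_0^T\|\omega^\eps\|^2dt\le C_j\eps^2 .$$

Let $U$ be the Leray solution in the statement. Fix $K$. On the event $\{\sup_t\mathcal E^\eps>K\}$, replace $u^\eps$ by $U$ and $r_j$ by $0$. The modified fields $\tilde u^\eps$ obey a deterministic bound in $L^\infty H\cap L^2V$. As in Lemma \ref{compact}, we may assume that all $r_j$ tend to $0$ almost surely.

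The functions $\ps{\tilde u^\eps}{z_j}-r_j$ are equicontinuous. So, for a fixed sample, a subsequence of $\tilde u^\eps$ converges weakly in $H$, uniformly in time. By the bound in $L^2V$, it converges strongly in $L^2H$. The limit is a weak solution in $L^\infty H\cap L^2V$, hence equals $U$ by uniqueness in dimension two. Thus $\tilde u^\eps\to U$ in probability, and we let $K\to\infty$.
\end{proof}

\section{Final comments}

Condition \eqref{DF} was designed to reduce the influence of walls in simulations. Theorems \ref{thm1} to \ref{thm3} derive it from a model of the small scales: it is the wall law of an eddy viscosity that comes from the stirring of vorticity. This also accounts for the transient growth of kinetic energy noticed in \cite{DGV}, since the noise rearranges vorticity but may do work on the resolved flow.

The limit describes long times as well. By \eqref{decay} and Theorem \ref{thm2}, after a time of order $|\log\eps|$ the stochastic Euler flow is close to the steady flow of uniform vorticity $\BS\bar\omega$. With high probability, it stays close for times $\exp(o(\eps^{-2}))$.

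Molecular viscosity acts as a singular perturbation at the wall. The noises of Theorem \ref{thm4} satisfy (H1)-(H3). The same eddies thus produce a no-slip flow for the given $\kappa>0$, and a diffusion-free flow for $\kappa=0$. We have not located the transition between the two, as Theorem \ref{thm3} does for Lions' condition. Doing so would require some control of the inviscid limit at a no-slip wall. We also do not know whether an algebraic rate holds without (H3), or whether \eqref{slow} can be dropped.

\appendix

\section{The wall corrector - Proof of Lemma \ref{corr}}\label{app}

Here, norms and integrals are over $\R^2$ unless stated otherwise, and constants depend on $\varphi$. We extend $\varphi$ to an element of $C_c^\infty(\R^2)$.

\medskip
\emph{Step 1. Use of the Neumann condition.} By (H2), there is $R_0$ such that $a\ge\frac\nu2I$ for $d\ge R_0\eps$. Let $\chi=\chi_0(d/\eps)$, where $\chi_0$ is smooth, equal to $1$ on $[0,R_0]$ and to $0$ on $[2R_0,\infty)$. Set $F=(b+\nu\chi I)\na\varphi$, so that
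\begin{equation}\label{A1}
\div(a\na\varphi)-\nu\Delta\varphi=\div F-\nu\div(\chi\na\varphi).
\end{equation}
Since $|\pa_d\varphi|\le Cd$ in the collar, $\|\div(\chi\na\varphi)\|_{L^1(\Omega)}\le C\eps$. By (H2),
\begin{equation}\label{A2}
\|\na^2F\|\le C\eps^{-3/2},\qquad\|\div F\|_{L^1}\le C .
\end{equation}
For $d\le R_0\eps$ we have $F=a\na\varphi$, and elsewhere $a\ge\frac\nu2I$. In both regions, $|F\cdot p|\le C(w+\eps)(ap\cdot p)^{1/2}$ for all $p\in\R^2$. As $F$ has compact support,
\begin{equation}\label{A3}
\Big|\int F\cdot\na g\Big|\le C\eps^{1/2}\Big(\int a\na g\cdot\na g\Big)^{1/2}\qquad\text{for all }g\in H^1(\R^2).
\end{equation}

\emph{Step 2. A regularized problem.} For $\delta>0$, let $g_\delta\in H^2(\R^2)$ solve
\begin{equation}\label{A4}
g-\div(a\na g)-\delta\Delta g=\div F .
\end{equation}
Its energy is
$$\mathcal I(\delta)=\|g_\delta\|^2+\int a\na g_\delta\cdot\na g_\delta+\delta\|\na g_\delta\|^2=-\int F\cdot\na g_\delta .$$
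By \eqref{A3}, $0\le\mathcal I(\delta)\le C\eps$. This alone does not make $\delta\Delta g_\delta$ small in $L^1$. We gain a logarithm by choosing $\delta$, as in Struwe's monotonicity trick \cite{Struwe}.

Differentiating the inverse of the symmetric operator in \eqref{A4}, we find $\mathcal I'(\delta)=-\|\na g_\delta\|^2$. Hence
$$\int_{\eps^{1/2}}^{\eps^{1/4}}\delta\|\na g_\delta\|^2\,\frac{d\delta}{\delta}\le C\eps .$$
We can thus fix $\delta\in[\eps^{1/2},\eps^{1/4}]$ such that $g=g_\delta$ satisfies
\begin{equation}\label{A5}
\|g\|^2\le C\eps,\qquad\delta\|\na g\|^2\le C\eps/|\log\eps| .
\end{equation}
In particular, $\|g\|_{H^1}\le C\eps^{1/4}$.

\medskip
\emph{Step 3. Second derivatives.} We use Oleinik's inequality \cite[Lemma 3.2.3]{SV}. If $a$ is a $C^2$ field of nonnegative symmetric matrices on $\R^2$, then for every symmetric matrix $M$,
$$(\pa_la:M)^2\le C\|\na^2a\|_{L^\infty}\operatorname{tr}(MaM).$$
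Summing over repeated indices and integrating by parts, first for $g\in C_c^\infty$ and then by density for $g\in H^2$, we have
\begin{align*}
\int\div(a\na g)\,\Delta g&=\int a_{ij}\,\pa_{il}g\,\pa_{jl}g+\int\pa_la_{ij}\,\pa_jg\,\pa_{il}g\\
&=\int a_{ij}\,\pa_{il}g\,\pa_{jl}g-\int(\pa_la:\na^2g)\,\pa_lg-\int\pa_{il}a_{ij}\,\pa_jg\,\pa_lg .
\end{align*}
Since $|\na^2a|\le C\eps^{-2}$, Oleinik's and Young's inequalities bound this from below by $-C\eps^{-2}\|\na g\|^2$. We now multiply \eqref{A4} by $-\Delta g$ and use \eqref{A2}:
$$\delta\|\na^2g\|^2\le C\eps^{-2}\|\na g\|^2+\|\na\div F\|\,\|\na g\|\le C\eps^{-2}\big(\|\na g\|^2+\eps\big).$$
With \eqref{A5} and $\delta\le\eps^{1/4}$, this yields
\begin{equation}\label{A6}
\eps^{1/2}\delta\|\na^2g\|\le C|\log\eps|^{-1/2}.
\end{equation}

\emph{Step 4. Conclusion.} Equation \eqref{A4} can be written
$$(\nu+\delta)\Delta g=g-b:\na^2g-(\div b)\cdot\na g-\div F .$$
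By (H2), $\|b\|_{L^2(\Omega)}\le C\eps^{1/2}$ and $\|\na b\|_{L^2(\Omega)}\le C\eps^{-1/2}$. Using \eqref{A2}, \eqref{A5} and \eqref{A6}, we deduce
$$\delta\|\Delta g\|_{L^1(\Omega)}\le C\big(\delta+\eps^{1/2}\delta\|\na^2g\|+\eps^{-1/2}\delta\|\na g\|\big)\le C|\log\eps|^{-1/2}.$$
Finally, by \eqref{A1} and \eqref{A4},
$$\div(a\na(\varphi+g))-\nu\Delta\varphi=g-\delta\Delta g-\nu\div(\chi\na\varphi).$$
Each term on the right is $O(|\log\eps|^{-1/2})$ in $L^1(\Omega)$. \qed

\end{document}
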